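\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{Bottleneck Tours in the Euclidean Plane:\\ Factor Two Is Best Possible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Bottleneck Traveling Salesman Problem} (BTSP) asks for a tour through $n$ given points whose longest edge is as short as possible. Parker and Rardin gave a $2$-approximation for arbitrary metrics in 1984. For points in the Euclidean plane, no better ratio has been found, while NP-hardness was known only for ratios below $\sqrt3$.

We close this gap: for every $\eps>0$, it is NP-hard to approximate BTSP in the Euclidean plane within a factor of $2-\eps$. The same is true for every norm in every dimension $d\ge2$. It remains true if the algorithm may use $n^{1-\delta}$ edges of arbitrary length, for any fixed $\delta>0$. In contrast, a tour in which only $o(n)$ edges exceed the optimal bottleneck can be found in polynomial time. We also show that Euclidean bottleneck spanning trees of maximum degree three are NP-hard to approximate within any factor below $1.3$.
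\end{abstract}

\section{Introduction}\label{sec:intro}

When a token has to circulate among wireless devices with a common transmission range, the range needed is determined by the longest hop. The same objective appears when a vehicle can refuel only at the sites it serves. It leads to the bottleneck form of the Traveling Salesman Problem. For the usual objective of total length, geometry helps a great deal: planar Euclidean instances have approximation schemes~\cite{Arora,Mitchell99}, although general metric instances do not, unless P${}={}$NP. Does Euclidean geometry help at all for the bottleneck objective?

Let $P$ be a set of $n\ge3$ distinct points with rational coordinates. A \emph{tour} of $P$ is a cyclic ordering of $P$. Its \emph{edges} join consecutive points, and they are allowed to cross. The \emph{bottleneck} of a tour or a tree is the length of its longest edge. Unless we name another norm, lengths are Euclidean and $P$ lies in the plane. Our main subject is the following problem.

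\medskip
\noindent{\bf The BTSP.} Given $P$, find a tour of $P$ with the smallest possible bottleneck. We denote this value by $\OPT$.

\medskip
\noindent The same method applies to a relative in which branching is allowed.

\medskip
\noindent{\bf The Degree-3 Problem.} Given $P$, find a spanning tree on $P$ of maximum degree at most three with the smallest possible bottleneck.

\subsection{Related Work.}

Parker and Rardin~\cite{PR} obtained a $2$-approximation for BTSP in any metric, using Fleischner's theorem that the square of a $2$-connected graph is Hamiltonian~\cite{Fleischner}. They also showed that the factor $2$ is best possible for general metrics, unless P${}={}$NP. Hochbaum and Shmoys~\cite{HS} developed a general framework for bounds of this kind. For background on geometric tour problems, see Mitchell's survey~\cite{Mitchell00}.

Lower bounds in the plane have come from Hamiltonicity of grid graphs. The result of Itai, Papadimitriou and Szwarcfiter~\cite{IPS} for the square grid excludes ratios below $2$ for the $\ell_1$ norm, but only ratios below $\sqrt2$ for the Euclidean norm. The result of Arkin et al.~\cite{Arkin} for the hexagonal grid raises the Euclidean bound to $\sqrt3$. To our knowledge, $\sqrt3$ and $2$ have been the best bounds since then. The value $\sqrt3$ is a natural barrier. Among any three points within distance $1$ of a common point, two are within distance $\sqrt3$ of each other. So no graph with three pairwise nonadjacent neighbors of a vertex can be drawn with a larger gap between edges and non-edges.

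For some other bottleneck problems, facts of this type do lead to better algorithms. The $k$-supplier problem has threshold $3$ in general metrics~\cite{HS}, but has a $(1+\sqrt3)$-approximation in Euclidean space~\cite{NSS}. Bottleneck Steiner trees have threshold $2$ in the rectilinear plane~\cite{WD}, but have a $1.866$-approximation in the Euclidean plane~\cite{WL}.

Andersen and Ras~\cite{AR} proved that the Degree-3 Problem is NP-hard, and Biniaz~\cite{Biniaz} gave a $\sqrt3$-approximation. The largest inapproximability factor we are aware of is $5\sqrt2/7\approx1.01$; see~\cite{AR,Biniaz}.

A related hardness proof appears in the work of Chambers et al.~\cite{CEF} on bottleneck spanning trees for points chosen from uncertainty regions. In their reduction, gadgets communicate through \emph{gates} whose edges have exactly the threshold length. A gate can be open or closed, global connectivity forces enough gates to be open, and the gap to the next available lattice distance becomes an inapproximability factor. Our reduction for tours of fixed points also has gates and a distance gap. Here the state of a gate is given by its two neighbors on the tour, instead of by its position.

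We use two known graph-theoretic observations. Duplicating a vertex lets a Hamiltonian cycle imitate a walk that visits the vertex twice, as in the work of Jackson and Wormald~\cite{JW}. In a graph of maximum degree three, a connected spanning subgraph with even degrees is a Hamiltonian cycle, as used by Pulleyblank~\cite{Pulleyblank}.

\subsection{Our Main Results.}

We determine the approximation threshold of Euclidean BTSP, and examine how far it survives relaxations of the problem.
\begin{enumerate}
\item For every $\eps>0$, BTSP in the Euclidean plane is NP-hard to approximate within $2-\eps$. Hence the ratio of Parker and Rardin is optimal, unless P${}={}$NP. See Section~\ref{sec:euclid}.
\item The same lower bound holds for every fixed norm on $\mathbb R^d$, $d\ge2$. See Section~\ref{sec:norms}.
\item It holds even if $n^{1-\delta}$ edges of the output are disregarded. As a consequence, it holds for Hamiltonian paths. See Section~\ref{sec:robust}.
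\item If $O(n/\log^{1/3}n)$ edges are disregarded, then ratio $1$ is achievable in polynomial time. See Section~\ref{sec:alg}.
\item The Degree-3 Problem is NP-hard to approximate within any factor below $1.3$. This bound does not match the best known algorithm. See Section~\ref{sec:deg3}.
\end{enumerate}

\section{Hardness Results for BTSP}\label{sec:hard}

A \emph{lattice graph} is a finite graph whose vertices lie in $\mathbb Z^2$ and whose edges have length $1$. It need not contain all edges of length $1$ between its vertices. The only hardness result we use is due to Papadimitriou and Vazirani~\cite{PV}; see also~\cite{Arkin}:
\begin{quote}
It is NP-complete to decide whether a given lattice graph of maximum degree at most three has a Hamiltonian cycle.
\end{quote}
We may assume that the input graph is connected and has minimum degree at least two, since otherwise the answer is no.

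\subsection{BTSP when distances are Euclidean}\label{sec:euclid}

\begin{theorem}\label{thm:main}
For every $\eps>0$, it is NP-hard to approximate BTSP in the Euclidean plane within a factor of $2-\eps$. This holds for sets of distinct integer points with polynomially bounded coordinates.
\end{theorem}

The proof occupies the rest of this subsection.

\subsubsection*{Overview of the gadgets}

We represent each vertex by a small group of points, and each edge by a single point, its gate, halfway between two groups. Roughly speaking, the gate is at distance $1$ from both groups, and the groups are at distance $2$ from each other. A tour with bottleneck below $2$ can therefore pass between groups only through gates.

The barrier of $\sqrt3$ still applies inside a group, and we make no attempt to prevent shortcuts there. Instead we count. A tour crosses the boundary of a group an even number of times, so it passes through an even number of the adjacent gates. There are at most three such gates, and connectivity rules out zero, so it passes through exactly two. The remaining gates must still be visited. To make this possible, we double every point of a group, so that the tour can go out to a gate and come back on the same side.

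Let $\Gamma^*$ be a lattice graph of maximum degree at most three, and let $M\ge3$ be an integer. For later use, some edges of $\Gamma^*$ may be marked as \emph{links}. There are no links in the proof of Theorem~\ref{thm:main}. We describe the point set $P$ in terms of \emph{sites} in $\mathbb Z^2$. A \emph{single} site $s$ contributes the point $Ms$. A \emph{double} site $s$ contributes the two points $Ms$ and $Ms+(1,0)$.

\subsubsection*{The vertex gadget}

A vertex $v$ has a double site at $4v$, called its \emph{hub}. For each neighbor $u$ of $v$, it also has a double site at $3v+u$, called a \emph{port}. Let $B_v$ be the set of points contributed by the hub and the ports of $v$. Then $|B_v|\le8$.

\subsubsection*{The gate gadget}

An edge $uv$ has a site at $2u+2v$, called its \emph{gate}. This site is single, unless $uv$ is a link, in which case it is double. We use the word gate also for the point or points that the site contributes. See Figure~\ref{fig:edge}.

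\begin{figure}[h]
\centering
\begin{tikzpicture}[x=2.2cm,y=1cm]
\draw[gray] (0,0)--(4.09,0);
\foreach \x in {0,1,3,4}{\fill (\x,0) circle (2pt);\fill (\x+0.09,0) circle (2pt);}
\filldraw[fill=white] (2,0) circle (2.6pt);
\draw[dashed,rounded corners] (-0.25,-0.7) rectangle (1.35,0.4);
\draw[dashed,rounded corners] (2.75,-0.7) rectangle (4.35,0.4);
\node at (0.05,-0.4) {hub};\node at (1.05,-0.4) {port};
\node at (2,-0.4) {gate};
\node at (3.05,-0.4) {port};\node at (4.05,-0.4) {hub};
\node at (0.55,0.7) {$B_u$};\node at (3.55,0.7) {$B_v$};
\end{tikzpicture}
\caption{The points along an edge $uv$ that is not a link. The other ports of $u$ and $v$ are omitted.}
\label{fig:edge}
\end{figure}

\subsubsection*{Linking the gadgets}

The sites are the vertices of the graph obtained by scaling $\Gamma^*$ by $4$ and cutting every edge into four unit edges. We call this the \emph{site graph}. The sites are distinct, and so are the points of $P$. Call a pair of points, or an edge joining them, \emph{long} if their $\ell_\infty$ distance is at least $2M-1$.

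\begin{lemma}\label{lem:sep}
Two points in different gadgets form a long pair, unless one of them lies in some $B_v$ and the other in the gate of an edge incident to $v$.
\end{lemma}

\begin{proof}
If two sites are at $\ell_\infty$ distance at least $2$, their points are at $\ell_\infty$ distance at least $2M-1$. It therefore suffices to compare sites, which we do in the $\ell_\infty$ norm.

Different hubs are at distance at least $4$, and each port is at distance $1$ from its hub. So sites of different vertex gadgets are at distance at least $2$. Different gates are different points of $2\mathbb Z^2$, so they are also at distance at least $2$.

Finally, consider an edge $uv$ and a vertex $w\notin\{u,v\}$. By symmetry, assume $v=u+(1,0)$, so that the gate is $4u+(2,0)$. If $w$ is in the row of $u$, then the $x$-coordinates of the gate and of $4w$ differ by at least $6$. Otherwise their $y$-coordinates differ by at least $4$. In both cases, the gate is at distance at least $3$ from every site of $w$.
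\end{proof}

We regard a closed walk as a cyclic sequence, so its starting point is not counted a second time at the end.

\begin{lemma}\label{lem:walk}
Suppose the site graph has a closed walk in which every single site occurs exactly once, and every double site occurs once or twice. Then $P$ has a tour in which every edge has $\ell_1$ length at most $M+1$.
\end{lemma}

\begin{proof}
Replace each single site by its point. If a double site occurs twice, use one of its points for each occurrence. If it occurs once, use both points consecutively. Every point of $P$ now occurs exactly once. Consecutive points come from equal or adjacent sites, so their $\ell_1$ distance is at most $M+1$.
\end{proof}

\subsubsection*{Correctness of the reduction}

\begin{lemma}\label{lem:yes}
If $\Gamma^*$ has a Hamiltonian cycle, then its site graph has a closed walk as in Lemma~\ref{lem:walk}. In this walk, the hub of each vertex of degree two occurs only once.
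\end{lemma}

\begin{proof}
Start with the walk that follows a Hamiltonian cycle $C$. For every edge $uv$ outside $C$, with its endpoints in an arbitrary order, insert two excursions along that edge:
\[
\text{hub, port, gate, port, hub}\quad\text{at }u,
\qquad\qquad
\text{hub, port, hub}\quad\text{at }v.
\]
Each gate now occurs exactly once, and each port once or twice. A vertex of degree three is incident to exactly one edge outside $C$, so its hub occurs twice. A vertex of degree two is incident to no such edge, so its hub occurs once.
\end{proof}

We state the converse in a local form, which will be needed in Section~\ref{sec:robust}.

\begin{lemma}\label{lem:no}
Let $\Gamma$ be a subgraph of $\Gamma^*$ with at least three vertices and no links. Let $r$ be a vertex of $\Gamma$, and assume that $\Gamma$ contains every edge of $\Gamma^*$ incident to $V(\Gamma)\setminus\{r\}$. Let $Z$ consist of the gates of the edges of $\Gamma$ and the sets $B_v$ for $v\in V(\Gamma)\setminus\{r\}$. If some tour of $P$ has no long edge with an endpoint in $Z$, then $\Gamma$ has a Hamiltonian cycle.
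\end{lemma}

\begin{proof}
Fix such a tour. The gate of an edge $uv$ of $\Gamma$ is a single point. By Lemma~\ref{lem:sep}, both of its tour neighbors lie in $B_u\cup B_v$. Call the gate \emph{open} if one neighbor lies in $B_u$ and the other in $B_v$, and \emph{closed} otherwise. Let $F$ be the spanning subgraph of $\Gamma$ formed by the edges with open gates.

\emph{All degrees in $F$ are even.} Let $v\ne r$ be a vertex of $\Gamma$. The number of tour edges with exactly one endpoint in $B_v$ is even. By Lemma~\ref{lem:sep}, each of them ends at the gate of an edge incident to $v$, and this edge belongs to $\Gamma$. An open gate accounts for exactly one of these tour edges, and a closed gate for zero or two. Hence $\deg_F(v)$ is even. Since the degrees of $F$ have an even sum, $\deg_F(r)$ is even as well.

\emph{The graph $F$ is connected.} Suppose a component $K$ of $F$ does not contain $r$. Let $Y$ consist of the sets $B_v$ for $v\in K$, together with all gates that have a tour neighbor in one of these sets. The tour neighbors of a point in $B_v$, $v\in K$, lie in $Y$. A closed gate in $Y$ has both tour neighbors in the same set $B_v$ with $v\in K$. An open gate in $Y$ belongs to an edge of $F$, both of whose endpoints lie in $K$. So no tour edge leaves $Y$. This is impossible, because $Y$ is nonempty and disjoint from $B_r$.

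Thus $F$ is connected, and its degrees are positive, even and at most three. It is therefore a Hamiltonian cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given an input graph $\Gamma$, translate it so that it contains the origin. Construct $P$ from $\Gamma^*=\Gamma$, without links, using a fixed $M\ge3$ with $M+1>3/\eps$. This choice gives
\[
(2-\eps)(M+1)<2M-1 .
\]
The construction takes polynomial time. Since $\Gamma$ is connected, all coordinates are $O(M|V(\Gamma)|)$ in absolute value.

If $\Gamma$ is Hamiltonian, then $\OPT\le M+1$ by Lemmas~\ref{lem:walk} and~\ref{lem:yes}, because $\|\cdot\|_2\le\|\cdot\|_1$. A $(2-\eps)$-approximate tour then has no long edge, because $\|\cdot\|_\infty\le\|\cdot\|_2$. If $\Gamma$ is not Hamiltonian, every tour has a long edge, by Lemma~\ref{lem:no} with any choice of $r$. So we can decide Hamiltonicity by checking whether an approximate tour has a long edge.
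\end{proof}

The number $n$ of points does not depend on $M$. Taking $M=2^{n+2}$, which needs only $O(n)$ bits per coordinate, shows that even the ratio $2-2^{-n}$ is NP-hard to achieve.

\subsection{BTSP when distances come from an arbitrary norm}\label{sec:norms}

The reduction bounds good tours in the $\ell_1$ norm and bad tours in the $\ell_\infty$ norm. After a change of basis, every norm on a plane lies between these two. This is Auerbach's lemma, and we recall its short proof.

Fix a norm $\|\cdot\|$ on $\mathbb R^d$, $d\ge2$, and a two-dimensional subspace. In this subspace, choose unit vectors $a_1,a_2$ that maximize $|\det(a_1,a_2)|$. If $z=xa_1+ya_2$ is a unit vector, then $|x|=|\det(z,a_2)|/|\det(a_1,a_2)|\le1$, and likewise $|y|\le1$. By homogeneity and the triangle inequality,
\[
\max(|x|,|y|)\le\|xa_1+ya_2\|\le|x|+|y|\qquad\text{for all real }x,y.
\]
For $0<\eta<1/2$, choose rational vectors $b_1,b_2$ with $\|b_i-a_i\|\le\eta$. Then
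\[
(1-2\eta)\max(|x|,|y|)\le\|xb_1+yb_2\|\le(1+\eta)(|x|+|y|).
\]
Map each point $(x,y)$ of $P$ to $xb_1+yb_2$. The tour of Lemma~\ref{lem:walk} gets bottleneck at most $(1+\eta)(M+1)$, and each long edge gets length at least $(1-2\eta)(2M-1)$. For suitable constants $M$ and $\eta$, the quotient of these two numbers exceeds $2-\eps$. The vectors $b_1,b_2$ depend only on the norm and on $\eps$, so the reduction is still polynomial.

\begin{theorem}\label{thm:norm}
For every $d\ge2$, every norm on $\mathbb R^d$ and every $\eps>0$, it is NP-hard to approximate BTSP under that norm within a factor of $2-\eps$.
\end{theorem}

\subsection{BTSP when many edges are disregarded}\label{sec:robust}

So far we have forced only one long edge. Links allow us to force many.

\begin{theorem}\label{thm:robust}
Fix $\eps>0$ and $0<\delta<1$. Given $n$ points in the Euclidean plane, it is NP-hard to find a tour in which at most $n^{1-\delta}$ edges are longer than $(2-\eps)\OPT$.
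\end{theorem}

\begin{proof}
Let $\Gamma$ be an input graph with $m$ vertices. Translate it so that its leftmost column is $x=0$ and its rows are $0,\dots,h-1$. Here $2\le h\le m$. Let $r$ be the lowest vertex of the leftmost column. It has no neighbor to its left or below it, so it has degree two.

For an integer $t$ chosen below, build $\Gamma^*$ from three parts.
\begin{itemize}
\item The \emph{copies} $\Gamma_i=\Gamma+(0,ih)$ for $0\le i<t$, with roots $r_i=r+(0,ih)$.
\item The \emph{ring}, which is the boundary cycle of the rectangle $[-2,-1]\times[0,th-1]$.
\item For each $i$, a link from $r_i$ to the ring vertex $r_i-(1,0)$.
\end{itemize}
This is a lattice graph of maximum degree at most three, with at most $3tm$ vertices. Construct $P$ with $M$ as in the proof of Theorem~\ref{thm:main}. There are at most eight points per vertex and two per edge, so $n\le33tm$. Choose $t$, polynomial in $m$, with $t^\delta>66m$. Then $t/2>n^{1-\delta}$.

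Suppose $\Gamma$ is Hamiltonian. Walk once around the ring in the site graph. At each link, cross to the hub of $r_i$, perform the closed walk of Lemma~\ref{lem:yes} for $\Gamma_i$, and cross back. Since $r_i$ has degree two in $\Gamma_i$, its hub occurs twice in the combined walk. The hub at the other end of the link also occurs twice, as do the two ports and the gate of the link. All these sites are double. Every other site occurs as often as it did in the walk of its own copy or of the ring. By Lemma~\ref{lem:walk}, $\OPT\le M+1$. A tour as in the theorem therefore has at most $n^{1-\delta}<t/2$ long edges.

Suppose $\Gamma$ is not Hamiltonian. Apply Lemma~\ref{lem:no} to $\Gamma_i$ and $r_i$, and let $Z_i$ be the set defined there. Every tour has a long edge with an endpoint in $Z_i$. The $t$ sets $Z_i$ are disjoint, so every tour has at least $t/2$ long edges. Counting long edges thus decides whether $\Gamma$ is Hamiltonian.
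\end{proof}

A partition of $P$ into $p$ paths can be completed to a tour by adding $p$ edges. Also, deleting an edge from an optimal tour gives a Hamiltonian path with bottleneck at most $\OPT$. We obtain the following consequence.

\begin{corollary}
Fix $\eps>0$ and $0<\delta<1$. It is NP-hard to partition $P$ into at most $n^{1-\delta}$ paths whose edges have length at most $(2-\eps)\OPT$. In particular, the Euclidean bottleneck Hamiltonian path problem is NP-hard to approximate within $2-\eps$.
\end{corollary}

\section{An Algorithm for BTSP with $o(n)$ Exceptional Edges}\label{sec:alg}

We now show that Theorem~\ref{thm:robust} cannot be extended to a constant fraction of disregarded edges.

\subsubsection*{Key Ideas}

We cut the plane into squares using the shifting method of Hochbaum and Maass~\cite{HM}, so that few edges of an optimal tour are cut. In a square with few points, we find a best partition into paths exactly. In a square with many points, a crude partition already has few paths relative to the number of points.

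\subsubsection*{Description of the Algorithm}

Let $L=\lfloor(\log_2n)^{1/3}\rfloor$. A \emph{$\lambda$-path} is a path, possibly a single point, whose edges have length at most $\lambda$. We go through the pairwise distances $\lambda$ of $P$ in increasing order. For each one, choose a rational number $a$ with $\lambda\le a\le\sqrt2\,\lambda$, and do the following for $j=0,\dots,L-1$.
\begin{enumerate}
\item Tile the plane by a grid of half-open squares of side $La$, with a corner at $(ja,ja)$. For each square $Q$ that meets $P$, let $n_Q=|P\cap Q|$.
\item If $n_Q<4L^3$, partition $P\cap Q$ into as few $\lambda$-paths as possible.
\item If $n_Q\ge4L^3$, cut $Q$ into $4L^2$ subsquares of side $a/2$. Each has diameter at most $\lambda$, so its points form a $\lambda$-path in any order. This gives at most $4L^2\le n_Q/L$ paths.
\item If there are at most $3n/L+1$ paths in total, join them into a tour and stop.
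\end{enumerate}

Step 2 amounts to ordering $P\cap Q$ with as few jumps longer than $\lambda$ as possible. Dynamic programming over subsets~\cite{HK} does this with $O(n_Q^22^{n_Q})$ operations. Since $2^{4L^3}\le n^4$, the whole algorithm takes polynomial time.

We claim that it stops at some $\lambda\le\OPT$. Consider $\lambda=\OPT$, which is a pairwise distance, and fix an optimal tour. For the two endpoints of one of its edges, the values $\lfloor x/a\rfloor$ differ by at most one, and so do the values $\lfloor y/a\rfloor$. Hence the endpoints lie in different squares for at most two values of $j$. For some $j$, at most $2n/L$ edges are therefore cut.

Delete these edges, or one arbitrary edge if none is cut. We obtain a partition of $P$ into at most $2n/L+1$ paths, each of which is a $\lambda$-path inside one square. So Step~2 produces at most $2n/L+1$ paths over all squares. Step~3 produces at most $n/L$, and the test in Step~4 succeeds. In the output, only the edges added in Step~4 can be longer than $\OPT$.

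\begin{theorem}
Given $n$ points in the Euclidean plane, one can find in polynomial time a tour in which all but $O(n/\log^{1/3}n)$ edges have length at most $\OPT$.
\end{theorem}

\section{The Degree-3 Problem}\label{sec:deg3}

A tree has no parity constraint, so we need a different way to limit the number of open gates. We use gates that, once open, can no longer join the two parts of the gadget on their sides. The gates in the clause gadget of Chambers et al.~\cite{CEF} behave in the same way. As in~\cite{PV}, a pendant point is used to take away one unit of degree.

\begin{theorem}
It is NP-hard to approximate the Degree-3 Problem within any factor less than $1.3$.
\end{theorem}

\begin{proof}
We first pass from cycles to paths. In an input graph, let $r$ be the lowest vertex of the leftmost column. It has degree two, so the edge from $r$ to $r'=r+(0,1)$ is present and belongs to every Hamiltonian cycle. Delete this edge, and attach new vertices of degree one immediately to the left of $r$ and of $r'$. The resulting lattice graph $\Gamma$ has maximum degree at most three. It has a Hamiltonian path if and only if the input graph has a Hamiltonian cycle.

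\medskip\noindent\emph{The vertex gadgets.}
We describe the gadget of $v$ in coordinates centered at $20v$. It consists of single points, called \emph{gates} and \emph{stubs}, and of \emph{wires}. A wire is specified as a tree of axis-parallel segments. It stands for a set of constantly many rational points on that tree, including all segment endpoints, with consecutive points at distance at most $1$.

For each edge leaving $v$ in the unit direction $e$, put an \emph{outer gate} at $9.5e$. The two outer gates of an edge are at distance $1$, and we call them \emph{mates}.

If $v$ has degree at most two, add one wire, made of the segments from the origin to the points $8.5e$.

If $v$ has degree three, rotate the coordinates so that its edges point east, north and west. Give the outer gate at $9.5e$ a stub at $8.5e$. Add a \emph{central gate} at $(0,0)$, with a stub at $(0,1)$. With $p=9.35$ and $q=0.988$, add three wires:
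\begin{itemize}
\item $W_1$ is the union of the three polygonal paths $(3,3),(3,0),(1,0)$ and $(3,3),(p,3),(p,q)$ and $(3,3),(3,p),(q,p)$.
\item $W_2$ is the reflection of $W_1$ in the $y$-axis.
\item $W_3$ is the union of the segment from $(0,-3)$ to $(0,-1)$ and the two polygonal paths $(0,-3),(\pm p,-3),(\pm p,-q)$.
\end{itemize}
Each of these wires has one branch point and three ends. All three wires have an end at distance $1$ from the central gate. Two of them have an end near each outer gate, at distance $\sqrt{0.15^2+0.988^2}<1$.

\medskip\noindent\emph{Separation.}
Regard each wire, gate and stub as a piece. We claim that two pieces at distance less than $1.3$ must be mates, or a gate and its stub, or a gate and a wire that ends at it.

In a gadget with three wires, $W_1$ and $W_2$ are at distance $2q>1.3$. Each of them is at distance $\sqrt2$ from $W_3$. The central stub is at distance at least $\sqrt2$ from every wire. An outer stub is at distance $\sqrt{0.85^2+0.988^2}>1.3$ from the nearest wire. Any other pair of pieces in one gadget that is not listed in the claim is at distance greater than $2$.

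Apart from the outer gates, each gadget lies in the square $[-p,p]^2$ around its center. These squares are at distance at least $20-2p=1.3$ from each other. Finally, consider an outer gate and a point of another gadget that is not its mate. Their distance is at least $\sqrt{1.15^2+0.988^2}>1.5$. This proves the claim.

\medskip\noindent\emph{From a Hamiltonian path to a tree.}
Join consecutive points on each wire, join each stub to its gate, and join the mates of every edge of the path. In a gadget with one wire, join each outer gate to the nearby end of the wire.

In a gadget with three wires, choose an outer gate whose edge is not on the path, and join it to both wires that end at it. Join the central gate to the third wire and to one of the other two. Join each remaining outer gate to one wire that ends at it. All these edges are attached to wire ends.

Each gadget is now connected, and the path connects the gadgets. We obtain a spanning tree of maximum degree at most three and bottleneck at most $1$.

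\medskip\noindent\emph{From a tree to a Hamiltonian path.}
Let $T$ be a spanning tree of maximum degree at most three and bottleneck less than $1.3$. Call an edge of $\Gamma$ \emph{open} if $T$ joins its two mates. These are the only edges of $T$ between gadgets. Every stub must be joined to its gate.

Suppose all three edges at a vertex $v$ are open. Then each outer gate of $v$ has at most one edge to a wire. The central gate has at most two, so some wire $W$ of this gadget is not joined to it. Divide the gadget into two parts. One consists of $W$, the outer gates joined to $W$, and their stubs. The other consists of all remaining points. Both parts are nonempty, and no edge of $T$ joins them. Since $T$ is connected, each part is incident to an open edge. So one part is incident to exactly one open edge, and the other to exactly two.

Contract each such part to a node, and contract each undivided gadget to a node. The open edges form a connected graph of maximum degree at most two on these nodes. From every divided gadget, delete the part of degree one. The graph stays connected, and exactly one node remains for each vertex of $\Gamma$. So $\Gamma$ has a connected spanning subgraph of maximum degree at most two, and hence a Hamiltonian path.

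It is therefore NP-hard to distinguish an optimal bottleneck of at most $1$ from one of at least $1.3$.
\end{proof}

\section{Conclusions}

Unless P${}={}$NP, the best polynomial-time approximation ratio for bottleneck tours in the Euclidean plane is exactly $2$, the same as in general metrics.

Several questions remain. In our instances for the ratio $2-\eps$, the two points of a double site are at distance $\Theta(\eps)$ times the threshold. Can the ratio $2$ be improved for point sets whose minimum distance is at least $c\cdot\OPT$, by an amount depending on $c$? For the Degree-3 Problem, the threshold lies between $1.3$ and $\sqrt3$, and we do not know its value. It would also be interesting to determine the threshold for planar Euclidean $k$-center, where Feder and Greene~\cite{FG} proved a lower bound of about $1.822$ against an upper bound of $2$. Doubling points does not constrain a cover by disks, so that problem seems to need a different idea.

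\begin{thebibliography}{99}\small

\bibitem{AR} P.~J. Andersen and C.~J. Ras. Minimum bottleneck spanning trees with degree bounds. \emph{Networks} 68, 2016.

\bibitem{Arkin} E.~M. Arkin, S.~P. Fekete, K.~Islam, H.~Meijer, J.~S.~B. Mitchell, Y.~N\'u\~nez-Rodr\'iguez, V.~Polishchuk, D.~Rappaport, and H.~Xiao. Not being (super)thin or solid is hard: A study of grid Hamiltonicity. \emph{Comput. Geom.} 42, 2009.

\bibitem{Arora} S.~Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. \emph{J. ACM} 45, 1998.

\bibitem{Biniaz} A.~Biniaz. Euclidean bottleneck bounded-degree spanning tree ratios. In \emph{Proc. SODA}, 2020.

\bibitem{CEF} E.~Chambers, A.~Erickson, S.~P. Fekete, J.~Lenchner, J.~Sember, V.~Srinivasan, U.~Stege, S.~Stolpner, C.~Weibel, and S.~Whitesides. Connectivity graphs of uncertainty regions. \emph{Algorithmica} 78, 2017. arXiv:1009.3469.

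\bibitem{FG} T.~Feder and D.~H. Greene. Optimal algorithms for approximate clustering. In \emph{Proc. STOC}, 1988.

\bibitem{Fleischner} H.~Fleischner. The square of every two-connected graph is Hamiltonian. \emph{J. Combin. Theory Ser. B} 16, 1974.

\bibitem{HK} M.~Held and R.~M. Karp. A dynamic programming approach to sequencing problems. \emph{J. SIAM} 10, 1962.

\bibitem{HM} D.~S. Hochbaum and W.~Maass. Approximation schemes for covering and packing problems in image processing and VLSI. \emph{J. ACM} 32, 1985.

\bibitem{HS} D.~S. Hochbaum and D.~B. Shmoys. A unified approach to approximation algorithms for bottleneck problems. \emph{J. ACM} 33, 1986.

\bibitem{IPS} A.~Itai, C.~H. Papadimitriou, and J.~L. Szwarcfiter. Hamilton paths in grid graphs. \emph{SIAM J. Comput.} 11, 1982.

\bibitem{JW} B.~Jackson and N.~C. Wormald. $k$-walks of graphs. \emph{Australas. J. Combin.} 2, 1990.

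\bibitem{Mitchell99} J.~S.~B. Mitchell. Guillotine subdivisions approximate polygonal subdivisions: A simple polynomial-time approximation scheme for geometric TSP, $k$-MST, and related problems. \emph{SIAM J. Comput.} 28, 1999.

\bibitem{Mitchell00} J.~S.~B. Mitchell. Geometric shortest paths and network optimization. In \emph{Handbook of Computational Geometry}. Elsevier, 2000.

\bibitem{NSS} V.~Nagarajan, B.~Schieber, and H.~Shachnai. The Euclidean $k$-supplier problem. In \emph{Proc. IPCO}, 2013.

\bibitem{PV} C.~H. Papadimitriou and U.~V. Vazirani. On two geometric problems related to the travelling salesman problem. \emph{J. Algorithms} 5, 1984.

\bibitem{PR} R.~G. Parker and R.~L. Rardin. Guaranteed performance heuristics for the bottleneck traveling salesman problem. \emph{Oper. Res. Lett.} 2, 1984.

\bibitem{Pulleyblank} W.~R. Pulleyblank. A note on graphs spanned by Eulerian graphs. \emph{J. Graph Theory} 3, 1979.

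\bibitem{WD} L.~Wang and D.-Z. Du. Approximations for a bottleneck Steiner tree problem. \emph{Algorithmica} 32, 2002.

\bibitem{WL} L.~Wang and Z.~Li. An approximation algorithm for a bottleneck $k$-Steiner tree problem in the Euclidean plane. \emph{Inform. Process. Lett.} 81, 2002.

\end{thebibliography}

\end{document}
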